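\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Teis}[2]{\left\{\frac{#1}{#2}\right\}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Properties}{Properties}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\title{The realization problem for jacobian Newton polygons in every dimension
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 32S25;
Secondary 32S55, 68Q17. Key words and phrases: jacobian Newton polygon, polar
invariant, discriminant, monodromy, NP-hardness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

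\begin{document}
\maketitle

\begin{abstract}
\noindent Teissier asked which Newton polygons are jacobian Newton polygons of
isolated hypersurface singularities. For plane branches there is a short
arithmetical answer. We prove that the general problem is NP-hard in each fixed
dimension, and also when the dimension is free. Up to a multiple the difficulty
disappears: every polygon whose smallest inclination is an integer greater than
$3$ has a multiple which is a jacobian Newton polygon. We also determine the
polygons which are limits of rescaled jacobian Newton polygons.
\end{abstract}

\section{Introduction}

Let $f$ be a holomorphic germ in $n$ variables with an isolated singularity and
let $\ell$ be a general linear form. The Newton polygon of the discriminant of
$(\ell,f)$ is Teissier's {\em jacobian Newton polygon} $\N_J(f)$ (see \cite{T2},
\cite{T4}). It is constant in Whitney equisingular families. It contains the
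Milnor numbers of $f$ and of a general hyperplane section, the polar invariants
with their multiplicities, and the \L ojasiewicz exponents of the gradient.

\medskip\noindent
Merle \cite{Me} computed this polygon for plane branches. Garc\'{\i}a Barroso and
Gwo\'zdziewicz \cite{GG} then answered a question of Lenarcik and P\l oski: they
recognized the polygons of branches by a few inequalities and greatest common
divisors, and showed that no reducible curve has such a polygon. Reporting on
their work, Teissier \cite[Section 2]{T5} raised the realization problem for
arbitrary isolated hypersurface singularities of a given dimension. For plane
curves some arithmetical restrictions on the last edge are known \cite{GP}, and
in any dimension the polygon of a Newton nondegenerate germ can be computed
\cite{Si}. We know of no earlier general result on the realization of whole
polygons in more than two variables.

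\medskip\noindent
We give two answers to this problem. The first is that, unless P\,=\,NP, there is
no efficient criterion like that of \cite{GG} in any dimension, not even for
reducible plane curves. The second is that the obstructions are essentially
arithmetical: if the dimension is free and a common factor in the multiplicities
is ignored, then the polar invariants and their multiplicities can be prescribed
almost at will. The idea of asking for realizability up to a multiple is borrowed
from Huh's work on homology classes \cite{Hu}.

\medskip\noindent
The germs that we use are close to Luengo's superisolated singularities
\cite{Lu}. The obstruction behind the first answer comes from L\^e's carrousel
\cite{Le} and from A'Campo's computation of Lefschetz numbers \cite{AC}. The
second answer relies on Teissier's Thom--Sebastiani formula \cite{T2}.

\section{Newton polygons and discriminants}\label{prelim}

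We write $\Teis{a}{b}$ for the elementary Newton polygon with vertices $(a,0)$ and
$(0,b)$. Its {\em length} is $a$, its {\em height} is $b$ and its
{\em inclination} is $a/b$. A polygon which meets both axes is {\em convenient}. It
has a unique {\em canonical form} $\N=\sum_j\Teis{a_j}{b_j}$, a Minkowski sum of
{\em edges} with strictly increasing inclinations. Lengths and heights are
additive, and $\hgt(\N)$ denotes the height. An edge is {\em primitive} if
$\gcd(a_j,b_j)=1$. Unless we rescale them, our polygons have integral vertices.

\medskip\noindent
Let $F(y,z)$ be holomorphic near $(p,0)\in\C^m\times\C$. Assume that $g=F(\cdot,0)$
vanishes at $p$ and has there an isolated critical point with Milnor number $\mu$.
The local algebra ${\cal O}/(\partial F/\partial y_1,\dots,\partial F/\partial y_m)$
is free of rank $\mu$ over $\C\{z\}$. The characteristic polynomial of the
multiplication by $F$ in this algebra,
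$$D(z,v)=\prod_{i=1}^{\mu}(v-v_i(z)),$$
is an equation of the discriminant of $(z,F)$. The Puiseux series $v_i(z)$ are the
critical values of $F(\cdot,z)$ near $p$. We denote by $\N(F,p)$ the Newton polygon
of $D$. It is convenient if and only if no $v_i$ is zero, and then
$$\N(F,p)=\sum_{i=1}^{\mu}\Teis{\ord v_i}{1}.$$
It does not change if we add to $F$ a nondegenerate quadratic form in new
variables. If $F$ is defined near $\C^m\times\{0\}$ and $g$ has finitely many
critical points on $\{g=0\}$, we call them the {\em singular points} of $F$ and put
$\N(F)=\sum_p\N(F,p)$.

\medskip\noindent
Now let $f(x,z)$, $x\in\C^{n-1}$, have an isolated singularity at $0$, and let
$\mu^{(i)}$ be the Milnor number of its restriction to a general $i$-plane. Thus
$\mu^{(0)}=1$, $\mu^{(1)}=\ord f-1$ and $\mu^{(n)}=\mu(f)$. We use the following
results of Teissier (\cite[Chapter II]{T1}, \cite{T2}, \cite{T3}; see also
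\cite[Section 1]{T4}).

\begin{Properties}\label{props}\
\begin{enumerate}
\item If $\mu(f|_{z=0})=\mu^{(n-1)}$, that is, if $z=0$ is not a limit of tangent
hyperplanes to $f=0$, then $\N(f,0)=\N_J(f)$. This polygon is an analytic
invariant, of height $\mu^{(n-1)}$ and length $\mu^{(n)}+\mu^{(n-1)}$.
\item In general coordinates the polar curve
$\partial f/\partial x_1=\dots=\partial f/\partial x_{n-1}=0$ is reduced and
transverse to $z=0$.
\item The ratios $\rho_i=\mu^{(i)}/\mu^{(i-1)}$ satisfy
$\rho_1\le\rho_2\le\dots\le\rho_n$.
\end{enumerate}
\end{Properties}

\noindent The inclinations of $\N_J(f)$ are the {\em polar invariants} of $f$, and
the heights of its edges are their {\em multiplicities}. For $n=1$ we put
$\N_J(z^d)=\Teis{d}{1}$. Recall also that a germ of order at least $d$ in $m$
variables has Milnor number at least $(d-1)^m$. Equality holds if and only if its
form of degree $d$ is {\em smooth}, that is, has an isolated critical point.

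\section{Main results}

We call a convenient Newton polygon {\em $n$-jacobian} if it equals $\N_J(f)$ for
some $f$ in $n$ variables with an isolated singularity, and {\em jacobian} if it is
$n$-jacobian for some $n$. As the input of an algorithm, a polygon is given by its
vertices written in binary. The criterion of \cite{GG} for branches then runs in
polynomial time.

\begin{Theorem}\label{hard}
For every fixed $n\ge2$ it is NP-hard to decide whether a Newton polygon is
$n$-jacobian. It is also NP-hard to decide whether a Newton polygon is jacobian.
\end{Theorem}

\begin{Theorem}\label{multiple}
Let $\N$ be a convenient Newton polygon whose smallest inclination is an integer
greater than $3$. Then $c\,\N$ is jacobian for some positive integer $c$.
\end{Theorem}

\noindent Nothing is assumed here about the other inclinations or about the
heights.

\begin{Theorem}\label{limit}
A convenient Newton polygon $\N$ is a limit, in the Hausdorff distance, of positive
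rational multiples of jacobian polygons if and only if either its only inclination
is $2$, or all its inclinations belong to $\{3\}\cup[4,+\infty)$.
\end{Theorem}

\noindent Sections \ref{blow} and \ref{cubic} contain two constructions used for
all three theorems. Theorem \ref{hard} is proved in Sections \ref{mono} and
\ref{complexity}, and the other two in Sections \ref{TS} and \ref{stable}.

\section{The blowing-up lemma}\label{blow}

For $\N=\sum_j\Teis{a_j}{b_j}$ with $h:=(d-1)^m-\hgt(\N)\ge0$ put
$$\T_{d,m}(\N)=\Teis{dh}{h}+\sum_j\Teis{a_j+db_j}{b_j}.$$
This polygon, together with $d$, determines $\N$. If $A$ is the length of $\N$,
then $\T_{d,m}(\N)$ has height $(d-1)^m$ and length $d(d-1)^m+A$.

\begin{Lemma}\label{Lblow}
Let $f(x,z)$, $x\in\C^m$, have order $d\ge3$ and initial form $f_d$, and assume that
$f_d(x,0)$ is smooth. Put $F(y,z)=z^{-d}f(zy,z)$. Then $f$ has an isolated
singularity if and only if $\N(F)$ is convenient, and in this case
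$\N_J(f)=\T_{d,m}(\N(F))$.
\end{Lemma}

\pf The polynomial $F(y,0)=f_d(y,1)$ has smooth leading form. By B\'ezout's theorem
it has $(d-1)^m$ critical points, counted with multiplicities. They deform to
bounded critical points $y_i(z)$ of $F(\cdot,z)$, with critical values $v_i(z)$.
The points $zy_i(z)$ are critical for $f(\cdot,z)$ and tend to $0$. There are no
others, because $\mu(f|_{z=0})=(d-1)^m$.

Hence the critical values of $f(\cdot,z)$ are $z^dv_i(z)$. They have order $d$
unless $y_i(0)$ is a singular point of $F$. The critical locus of $f$ lies in the
polar curve and in $f=0$, and $df=f_z\,dz$ along the polar curve. So the
singularity is isolated if and only if no $v_i$ is zero. Finally, $(d-1)^m$ is the
least possible Milnor number of a hyperplane section, so Properties
\ref{props}(1) applies. \fin

\noindent We say that a polynomial $F(y,z)$ is a {\em model of degree $d$} if it
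has degree $d$ in $y\in\C^m$ and the form of degree $d$ of $F(y,0)$ is smooth. Then
$f=z^dF(x/z,z)$ is a polynomial to which Lemma \ref{Lblow} applies. Thus
$\T_{d,m}(\N(F))$ is $(m+1)$-jacobian whenever $\N(F)$ is convenient.

\section{Cubic models}\label{cubic}

\begin{Lemma}\label{Lcubic}
Let $H(y,z)$ be a polynomial with finitely many singular points, such that $\N(H)$
is convenient of length $A$. There is $m_0$ such that for every $m\ge m_0$ some
model $G$ of degree $3$, with $y\in\C^m$, satisfies $\N(G)=\N(H)$.

If $H$ has a single variable $y$ and degree $\delta$ in it, we may take
$m_0=\delta^2(2e+1)$, where $e=\delta+\lceil\log_2(\delta(A+1)+2)\rceil$.
\end{Lemma}

\pf We first lower the degree by a classical device. Let $c(z)y_iy_jM$ be a term
of degree at least $4$ in $y$, where $M$ is a monomial. Using new variables $t,u$,
replace it by
$$c(z)tM+u(t-y_iy_j)=c(z)y_iy_jM+(t-y_iy_j)(u+c(z)M).$$
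Up to a change of coordinates preserving $z$, this adds a nondegenerate quadratic
form. So we may assume that $H$ has degree at most $3$ in $y=(y_1,\dots,y_s)$. In
the case of a single variable we get $s\le\delta^2$.

\medskip\noindent
Let $k$ be the number of singular points, and let $\mu$ be the largest of their
Milnor numbers. Choose $e$ with $2^{e-k}\ge\mu(A+1)+2$. In the case of a single
variable we have $k,\mu\le\delta$, so the stated value of $e$ will do.

Fix $i\in\{1,\dots,s\}$. There are monic quadratic polynomials $Q_1,\dots,Q_e$ such
that $Q_e\circ\dots\circ Q_1$ vanishes to order at least $2^{e-k}$ at the $i$-th
coordinate of every singular point. Indeed, $k$ polynomials of the form
$b(b-\beta)$ send these coordinates to $0$ one after another, and for the remaining
ones we take $b^2$. Introduce variables $a_1,\dots,a_e,b_1,\dots,b_e$, put
$b_0=y_i$ and
$$S_i=\sum_{j=1}^e\Bigl(a_j\bigl(b_j-Q_j(b_{j-1})\bigr)+\lambda_ja_j^3\Bigr)
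+\lambda b_e^3 .$$
The new variables and the coefficients $\lambda_j,\lambda$ are different for
different $i$. Put $G=\lambda_0H+\sum_iS_i$, with all coefficients general.

\claim{1} $G$ is a model of degree $3$.

\smallskip\noindent
For $\lambda_0=0$ its cubic form is a sum of the smooth forms
$\lambda_ja_j^3-a_jb_{j-1}^2$ and $\lambda b_e^3$, in disjoint sets of variables
which exhaust all the variables. Smoothness is an open condition.

\claim{2} The singular points of $G$ correspond bijectively to those of $H$.

\smallskip\noindent
By Bertini's theorem all the $a_j$ and all the $b_e$ vanish at a singular point of
$G$. The remaining equations then say that $b_j=Q_j(b_{j-1})$ and that $y$ is a
singular point of $H$. Conversely, these equations lift each singular point of $H$
to a singular point of $G$, by the choice of the $Q_j$.

\claim{3} Corresponding points have the same polygon.

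\smallskip\noindent
At such a point the Hessian of $S_i$ in $a_1,\dots,a_e,b_1,\dots,b_e$ is
nondegenerate. By the Morse lemma with parameter, $S_i$ is the sum of a
nondegenerate quadratic form and a function $\sigma_i(y_i)$. Along the curve
$a_j=0$, $b_j=Q_j(b_{j-1})$, both $S_i$ and its gradient in the new variables are
$O(b_e^2)$. Hence $\sigma_i$ vanishes to order at least $2^{e-k}$.

It remains to compare $\lambda_0H$ with $\lambda_0H+\sigma$, where
$\sigma=\sum\sigma_i$. Let $\mathfrak m$ be the maximal ideal of the singular
point. The ideal $I=(\partial H/\partial y_1,\dots,\partial H/\partial y_s,z^{A+1})$
has colength at most $\mu(A+1)$, so it contains $\mathfrak m^{\mu(A+1)}$. Thus
$\sigma$ and its derivatives lie in $\mathfrak mI$. By Nakayama's lemma, adding
$\sigma$ changes neither $I$ nor the class of the function modulo $I$. So the
discriminant is unchanged modulo $z^{A+1}$, and therefore its Newton polygon is
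unchanged.

\medskip\noindent
We have used $s(2e+1)$ variables. To get one more, add $\gamma(3t^2-2t^3)$ to $G$.
This function has two nondegenerate critical points, with values $0$ and $\gamma$.
For general $\gamma$ the polygon $\N(G)$ does not change. \fin

\section{The monodromy lemma}\label{mono}

In this section $F$, $g$, $p$ and $\mu$ are as in Section \ref{prelim}, and $h$ is
the monodromy of $g$ at $p$, acting on the reduced homology of the Milnor fibre.
The next proof is an instance of L\^e's carrousel \cite{Le}.

\begin{Lemma}\label{Lmono}
Assume that $\N(F,p)=\sum_{j=1}^r\Teis{a_j}{b_j}$ is in canonical form and that all
its edges are primitive. Then every eigenvalue $\lambda$ of $h$ satisfies
$\lambda^{2a_j}=1$ for some $j$.
\end{Lemma}

\pf The map $(z,F)$ defines an isolated complete intersection singularity. Take a
good representative of it \cite[Chapter 2]{Lo}. For $0<|v|=\varepsilon\ll\eta\ll1$
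let $X_v$ be the part of $\{F=v\}$ where $|z|\le\eta$. Since $\N(F,p)$ is
convenient, $F$ has at most an isolated critical point. The set $X_v$ is its Milnor
fibre, so $\widetilde H_{m-1}(X_v)=0$.

The discriminant $D=0$ is reduced and has one branch for each edge, with initial
equation $v^{b_j}=c_jz^{a_j}$, $c_j\ne0$. So the function $z$ on $X_v$ has only
nondegenerate critical points, with distinct critical values. These values form
$r$ groups. The $j$-th group consists of $a_j$ points, asymptotic to the vertices
of a regular polygon with centre $0$ and radius of order $\varepsilon^{b_j/a_j}$.

Choose radii $0<R_0<\dots<R_r=\eta$ such that the $j$-th group lies in the annulus
$R_{j-1}<|z|<R_j$ whenever $|v|=\varepsilon$. The sets
$X_v^j=X_v\cap\{|z|\le R_j\}$ form nested fibre bundles over the circle
$|v|=\varepsilon$. The smallest one retracts onto the Milnor fibration of $g$.

The homology of the pair $(X^j_v,X^{j-1}_v)$ is concentrated in degree $m$, and the
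$a_j$ thimbles over radial segments form a basis. When $v$ goes once around the
circle, these segments remain disjoint and turn by the angle $2\pi b_j/a_j$. So the
monodromy permutes the thimbles cyclically up to sign, and its $2a_j$-th power is
the identity. By the exact sequences of the triples, every eigenvalue on
$H_m(X_v,X_v^0)$ satisfies $\lambda^{2a_j}=1$ for some $j$. The lemma follows,
because the boundary map $H_m(X_v,X_v^0)\to\widetilde H_{m-1}(X^0_v)$ is surjective
and commutes with the monodromies. \fin

\begin{Proposition}\label{congr}
Keep the assumptions of Lemma \ref{Lmono}. Let $P$ be a prime, and assume that each
$a_j$ has the form $c$ or $Pc$, where $c$ has no prime factor $\le\mu+1$. Then
$\mu=sP\pm1$ for some integer $s\ge0$.
\end{Proposition}

\pf If an eigenvalue of the integral matrix $h$ has order $o$, then
$\varphi(o)\le\mu$, where $\varphi$ is Euler's function. So the prime factors of
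$o$ are at most $\mu+1$, and by Lemma \ref{Lmono} $o$ divides $2P$. Hence the
characteristic polynomial of $h^2$ is $(1+t+\dots+t^{P-1})^s(t-1)^{s'}$ for some
$s,s'\ge0$, and
$$\mu=sP+(s'-s)=sP+\mathrm{tr}\,h^2 .$$

It remains to see that $\mathrm{tr}\,h^2=\pm1$. This is clear if $\mu=1$. Otherwise
$g$ is the sum of a germ $g_0$ of order at least $3$ and of squares of other
variables. By \cite{ST}, $h=\pm h_0$, where $h_0$ is the monodromy of $g_0$. By
A'Campo's formula \cite{AC}, the Lefschetz number of the $i$-th power of the
monodromy vanishes for $0<i<\ord g_0$. For $i=2$ this reads
$1\pm\mathrm{tr}\,h_0^2=0$. \fin

\section{Complexity of the characterization}\label{complexity}

An instance of the problem {\sc 3-Partition} consists of positive integers $B$ and
$\alpha_1,\dots,\alpha_{3k}$ such that $B/4<\alpha_i<B/2$ and $\sum\alpha_i=kB$. One
asks whether the $\alpha_i$ can be split into $k$ groups of sum $B$; such groups
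are necessarily triples. This problem is NP-complete even when the numbers are
written in unary \cite{GJ}.

Multiply all the numbers by $k$, and then replace $\alpha_i$ by $\alpha_i+20B$ and
$B$ by $61B$. After this we may assume that $B\ge100k$ and
$0.33B<\alpha_i<0.337B$.

\medskip\noindent\textbf{The polygon of an instance.}
For large $x$ there is a prime in $[x,x+x^{2/3}]$ (see \cite{In}). So if $L=CB^2$,
where $C$ is a large absolute constant, we can choose odd primes
$$P_i\in[L\alpha_i,\;L\alpha_i+L/10],\qquad P\in[LB+L/2,\;LB+3L/5].$$
They satisfy $0.32P<P_i<0.34P$. The number $u=k(P-2)-\sum P_i$ satisfies
$0\le u\le 3kL/5$. Put $\Lambda=(kP)!$, and let $\Lambda_i$ be the largest divisor
of $\Lambda$ prime to $P_i$. Let $\N$ be the polygon with the following edges
$\Teis ab$, listed in order of strictly increasing inclination:
\begin{itemize}
\item $k$ {\em heads}, with $b=1$ and $a=Pc$, where $c\equiv1\pmod\Lambda$;
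\item for each $i$ one {\em item}, with $b=P_i$, $a\equiv P_i\pmod{\Lambda_i}$ and
$a\equiv1\pmod{P_i}$;
\item $u$ {\em fillers}, with $b=1$ and $a\equiv1\pmod\Lambda$.
\end{itemize}
At each step we take the least positive $a$ allowed by the congruences and by the
previous inclination. Then $\N$ is computed in time polynomial in $k$ and $B$. All
its edges are primitive, and each length $a$ is $c$ or $Pc$ with $c$ prime to
$\Lambda$. If $E=4k+u$ is the number of edges, then
\begin{equation}\label{count}
\hgt(\N)=k(P-1),\qquad E+k<P .
\end{equation}

\begin{Lemma}\label{Lno}
If $\N(F)=\N$ for some $F$, in any number of variables, then the instance has a
solution.
\end{Lemma}

\pf The polygons $\N(F,p)$ are integral and the edges of their sum are primitive.
So each edge of $\N$ belongs entirely to one singular point, and there are at most
$E$ singular points. Their Milnor numbers $\mu_p=\hgt(\N(F,p))$ are less than $kP$.
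Proposition \ref{congr} gives $\mu_p=s_pP+\epsilon_p$, with $s_p\ge0$ and
$\epsilon_p=\pm1$. By (\ref{count}),
$$\sum_p\epsilon_p=-k,\qquad\sum_ps_p=k .$$
At least $k$ points have $\epsilon_p=-1$, and each of them has $s_p\ge1$. Hence
there are exactly $k$ singular points, and $\mu_p=P-1$ for all of them.

The items belonging to one point satisfy $L\sum\alpha_i\le\sum P_i<P<L(B+1)$, so
$\sum\alpha_i\le B$. The total is $kB$, so each of these $k$ sums equals $B$. \fin

\begin{Lemma}\label{Lyes}
If the instance has a solution, then for every $\delta\ge kP$ there is a polynomial
$H(y,z)$, monic of degree $\delta$ in a single variable $y$, with $\N(H)=\N$.
\end{Lemma}

\pf For each triple of the solution we have $\sum P_i\le LB+3L/10\le P-2$. So we
can divide the edges into $k$ classes of total height $P-1$, each made of one head,
three items and some fillers. Let $\Teis{a_1}{b_1},\dots,\Teis{a_r}{b_r}$ be one
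class, in increasing order. Put $s_j=P-b_1-\dots-b_j$, so that $s_0=P$ and
$s_r=1$.

\claim{1} For $j\ge2$ the numbers $s_{j-1}$ and $s_j$ are prime to $b_j$, and
$a_j\equiv b_j$ modulo each of them.

\smallskip\noindent
The first assertion concerns only the items $j=2,3,4$. For these the quotient
$s_{j-1}/b_j$ differs from $5-j$ by less than $1$. If it were an integer, then
$P-1$ would be a sum of three odd primes, which is impossible. So $s_{j-1}$ and
$s_j$ divide $\Lambda_i$ in the case of the $i$-th item, and they divide $\Lambda$
in the case of a filler. This gives the second assertion.

\medskip\noindent
Put $w_0=0$, $c_j=(a_j-w_{j-1}b_j)/s_{j-1}$ and $w_j=w_{j-1}+c_j$. Then
\begin{equation}\label{rec}
\frac{a_j}{b_j}=w_{j-1}+s_{j-1}\frac{c_j}{b_j}=w_j+s_j\frac{c_j}{b_j}.
\end{equation}

\claim{2} The $c_j$ are integers, and $1\le c_1/b_1<\dots<c_r/b_r$.

\smallskip\noindent
We show by induction that $c_j$ is an integer and $w_j\equiv1\pmod{s_j}$. For the
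head, $w_1=c_1=a_1/P\equiv1\pmod\Lambda$. For $j\ge2$, Claim 1 and the inductive
hypothesis show that $s_{j-1}$ divides $a_j-w_{j-1}b_j$. Then (\ref{rec}) gives
$b_j\equiv a_j\equiv w_jb_j\pmod{s_j}$, so $w_j\equiv1\pmod{s_j}$. The inequalities
follow from (\ref{rec}), which yields
$$s_j\Bigl(\frac{c_{j+1}}{b_{j+1}}-\frac{c_j}{b_j}\Bigr)
=\frac{a_{j+1}}{b_{j+1}}-\frac{a_j}{b_j}>0 .$$

\noindent
Consider the plane curve $\phi(y,z)=y\prod_{j=1}^r(y^{b_j}-z^{c_j})$, which has
degree $P$ in $y$. Its Kuo--Lu tree is a chain of $r$ bars. The $j$-th bar has
height $c_j/b_j$, contains $s_{j-1}$ roots and has $b_j+1$ children. By the Kuo--Lu
lemma (\cite{KL}, see \cite[Section 5]{GG}) it contributes $b_j$ critical values of
order $w_{j-1}+s_{j-1}c_j/b_j=a_j/b_j$. Hence $\N(\phi,0)=\sum_j\Teis{a_j}{b_j}$,
and the same holds for the product of $\phi$ by a unit.

If $\phi_1,\dots,\phi_k$ are the curves of the $k$ classes, we take
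$$H(y,z)=\prod_{l=1}^k\phi_l(y-l,z)\prod_{l=1}^{\delta-kP}(y+l).$$
\fin

\noindent\textbf{Proof of Theorem \ref{hard}.} Let $A$ be the length of $\N$. Note
that $A\ge kP$.

\medskip\noindent
{\em Fixed dimension.} Put $d=nA+1$ and $\N^*=\T_{d,n-1}(\N)$. This polygon is
computed in polynomial time. We show that it is $n$-jacobian if and only if the
instance has a solution.

If there is a solution, take $H$ of degree $d$ from Lemma \ref{Lyes} and put
$$F=H(y_1,z)+\sum_{i=2}^{n-1}\gamma_i(y_i^2+y_i^d).$$
The only critical point of $y^2+y^d$ with value $0$ is the nondegenerate point
$y=0$. So for general $\gamma_i$ the polynomial $F$ is a model of degree $d$ with
$\N(F)=\N$, and $\N^*$ is $n$-jacobian.

Conversely, let $\N_J(f)=\N^*$ with $f$ in $n$ variables. The height and the length
of $\N^*$ give
$$\rho_1\cdots\rho_{n-1}=(d-1)^{n-1},\qquad \rho_n=d-1+\frac{A}{(d-1)^{n-1}}.$$
The arithmetic mean of $\rho_1,\dots,\rho_{n-1}$ is therefore at least $d-1$. By
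Properties \ref{props}(3),
$$d-1\;\ge\;\rho_1\;\ge\;(n-1)(d-1)-(n-2)\rho_n\;>\;d-2 .$$
Hence $\ord f=d$. A general hyperplane section has Milnor number $(d-1)^{n-1}$, so
its form of degree $d$ is smooth. Lemma \ref{Lblow} gives $F$ with $\N(F)=\N$, and
Lemma \ref{Lno} gives a solution.

\medskip\noindent
{\em Free dimension.} Let $m_0$ be the explicit bound of Lemma \ref{Lcubic} for
$\delta=kP$. Let $m$ be the least integer such that $m\ge m_0$ and $2^m>mA$. It is
bounded by a polynomial in $k$ and $B$, so $\N^*=\T_{3,m}(\N)$ is computed in
polynomial time. If the instance has a solution, then $\N^*$ is jacobian by Lemmas
\ref{Lyes}, \ref{Lcubic} and \ref{Lblow}.

Conversely, let $\N_J(f)=\N^*$. Splitting off squares does not change the jacobian
Newton polygon (see Lemma \ref{LTS} below). So we may assume that $f$ has order at
least $3$, in $n$ variables. Then $2\le\rho_i\le\rho_n=2+A/2^m$ and
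$\rho_1\cdots\rho_{n-1}=2^m$. This gives $n-1\le m$ and
$$2^m\le2^{n-1}\bigl(1+A/2^{m+1}\bigr)^m<2^n .$$
Hence $n-1=m$ and $\rho_1=2$. We conclude as before, by Lemmas \ref{Lblow} and
\ref{Lno}. \fin

\section{Thom--Sebastiani sums}\label{TS}

For $\N=\sum_j\Teis{m_jq_j}{m_j}$ with all $q_j>1$ put
$$\pi_\N(t)=\frac{\sum_{q_j\le t}m_j(q_j-1)}{\sum_jm_j(q_j-1)}\qquad(t>1).$$
This step function determines $\N$ up to a positive factor. For $\N=\N_J(f)$ we
denote it by $\pi_f$; the denominator is then $\mu(f)$. We write $f\oplus g$ for
the sum of two germs in disjoint variables. The next lemma restates Teissier's
formula for $\N_J(f\oplus g)$ \cite{T2}. We include a proof because we use its
first step again.

\begin{Lemma}\label{LTS}
We have $\mu(f\oplus g)=\mu(f)\mu(g)$ and $\pi_{f\oplus g}=\pi_f\pi_g$. In particular
$\N_J(f\oplus w^2)=\N_J(f)$.
\end{Lemma}

\pf Let $\xi=dz$ be a general constant covector. For small $\tau\ne0$ the equation
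$df=\tau\xi$ has $\mu(f)$ solutions near $0$. They are the points of the polar
curve where $f_z=\tau$. Consider a polar branch of multiplicity $b$ on which $f$
has order $bq$. On it $z$ has order $b$ and $f_z$ has order $b(q-1)$. So it carries
$b(q-1)$ solutions, whose norms are comparable to $|\tau|^{1/(q-1)}$.

Thus $\pi_f(t)$ is the proportion of solutions of norm $O(|\tau|^{1/(t-1)})$. The
solutions for $f\oplus g$ are the pairs of solutions for $f$ and for $g$. A pair
satisfies this estimate if and only if both its members do. \fin

\begin{Proposition}\label{gap}
If $\mu(f)=1$, the only polar invariant of $f$ is $2$. Otherwise all polar
invariants of $f$ belong to $\{3\}\cup[4,+\infty)$.
\end{Proposition}

\pf By the splitting lemma and Lemma \ref{LTS} it is enough to treat the case
$\ord f\ge3$. Let $f_3$ be the cubic part of $f$, and let $q$ be a polar invariant.
For general $\xi$ there is a solution $w(\tau)\in\C^n$ of $df=\tau\xi$ with norm
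comparable to $|\tau|^{1/(q-1)}$. Since $df(w)=O(|w|^2)$, we get $q\ge3$.

Suppose that $3<q<4$. Then $|w|^3=o(\tau)$, so as $\tau\to0$ we have
$$|w/\sqrt\tau|\to\infty,\qquad df_3(w/\sqrt\tau)\to\xi .$$
Thus the map $df_3\colon\C^n\to\C^n$ is dominant, and it is not proper at a general
point. This is impossible, because the non-properness set of a dominant polynomial
map $\C^n\to\C^n$ is empty or a hypersurface \cite{Je}. \fin

\section{Characterization up to a multiple}\label{stable}

By Lemma \ref{LTS}, it is enough to construct germs for which $\pi_f$ has a single
prescribed jump to the right of $4$. To obtain the size of this jump exactly we
need many free choices of multiplicities.

\begin{Lemma}\label{Lcount}
Let $q>4$ be rational. There are positive integers $M$ and $m'$, with $Mq$ an
integer, which have the following property. For all large $m$ and all integers
$0\le j,k\le2^{3m/4}$, some germ with an isolated singularity has the polar
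invariants $3$, $4$, $q$, and no others, with respective multiplicities
$$2^m-2^{m'}j-Mk,\qquad 2^{m'}j,\qquad Mk .$$
\end{Lemma}

\pf Put $r=q-3>1$.

\claim{1} There is a model $G$ of degree $3$ with $\N(G)=\Teis{Mr}{M}$ for some
$M\ge1$.

\smallskip\noindent
Put $c=\lceil r\rceil-1$ and $w_1=1-c/r\in(0,1/2]$. Define
$\kappa_i=\lfloor1/w_i\rfloor\ge2$ and $w_{i+1}=1-\kappa_iw_i<w_i$. The $w_i$ have a
common denominator, so $w_{s+1}=0$ for some $s$. The polynomial
$$H=z^cy_1+y_1^{\kappa_1}y_2+\dots+y_{s-1}^{\kappa_{s-1}}y_s+y_s^{\kappa_s}$$
has degree $1$ for the weights $w(z)=1/r$, $w(y_i)=w_i$.

At a critical point of $H(\cdot,z)$, Euler's formula gives $H=(c/r)z^cy_1$. Suppose
that this value is zero. The equations $y_i\,\partial H/\partial y_i=0$ show in turn
that all the monomials of $H$ vanish, so $y_s=0$. The equations
$\partial H/\partial y_i=0$, for $i=s,\dots,1$, then give $y=0$ and $z=0$. Hence the
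origin is the only singular point of $H$, and no critical value vanishes for
$z\neq0$. By homogeneity all critical values have order $r$. Now apply Lemma
\ref{Lcubic}.

\medskip\noindent
Let $m'$ be the number of variables $y$ of $G$, and let $\Gamma$ be the set of
critical values of $G(\cdot,0)$. Each of the $2^{m'}$ critical values $v(z)$ of
$G(\cdot,z)$ satisfies $v(z)=v(0)+O(z)$, because $v'(z)$ is the value of $G_z$ at a
bounded point. Fix $\beta\in\C$ such that all the series $v(z)-v(0)+\beta z$ have
order exactly $1$. Put $l=\lceil4m/5\rceil$ and $h=\lfloor m/20\rfloor$.

\claim{2} For large $m$, every integer $0\le N\le2^{3m/4}$ is a sum of at most $20$
numbers of the form $u\binom li$ with $1\le u\le2^h$.

\smallskip\noindent
For $N>0$ take the least $i$ with $2^h\binom li\ge N$. It exists because
$\binom l{\lfloor l/2\rfloor}\ge2^l/(l+1)\geq N$. If $i=0$, one term is enough.
Otherwise $\binom li\le l\binom l{i-1}<lN/2^h<N$. Dividing $N$ by $\binom li$ we get
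a quotient in $[1,2^h]$ and a remainder less than $lN/2^h$. We repeat the step with
the remainder. Since $(2^h/l)^{20}>2^{3m/4}$, we finish in at most $20$ steps.

\medskip\noindent
Write $j$ and $k$ as in Claim 2. Choose $\theta_1,\theta_2,\theta_3\in\C$
algebraically independent over $\mathbf Q(\Gamma)$. Make a list of $m-m'$
coefficients $c_\nu(z)$ consisting of:
\begin{enumerate}
\item[(a)] $l$ copies of $\theta_1$, and two copies of each of
$\theta_2,2\theta_2,4\theta_2,\dots,2^{h-1}\theta_2$;
\item[(b)] $\theta_3-i\theta_1-(u-1)\theta_2$, for each term $u\binom li$ of $k$;
\item[(c)] $\theta_3-i\theta_1-(u-1)\theta_2-\gamma+\beta z$, for each term
$u\binom li$ of $j$ and each $\gamma\in\Gamma$;
\item[(d)] as many copies of $2\theta_3$ as are needed to complete the list.
\end{enumerate}
This is possible for large $m$, because (a)--(c) take $9m/10+O(1)$ places. No
$c_\nu(0)$ is zero, so
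$$F=G(y,z)-\theta_3+\sum_\nu c_\nu(z)(3t_\nu^2-2t_\nu^3)$$
is a model of degree $3$ in the $m$ variables $(y,t)$. Its critical values are
\begin{equation}\label{values}
v(z)-\theta_3+\sum_{\nu\in S}c_\nu(z),
\end{equation}
where $v$ runs over the critical values of $G$ and $S$ over the subsets of the
list.

Suppose that (\ref{values}) vanishes at $z=0$. The coefficient of $\theta_3$ shows
that $S$ contains exactly one entry of type (b) or (c), and none of type (d). Let
$(i,u)$ be the data of this entry. The entries of type (a) in $S$ must add up to
$i\theta_1+(u-1)\theta_2$. There are exactly $u\binom li$ ways to choose them,
because $u-1$ is a sum of two integers from $[0,2^h)$ in $u$ ordered ways.

For an entry of type (b) the remaining condition is $v(0)=0$. It holds for $M$
values $v$, and then (\ref{values}) equals $v(z)$, which has order $r$. For an entry
of type (c) the remaining condition is $v(0)=\gamma$, and then (\ref{values}) equals
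$v(z)-v(0)+\beta z$, which has order $1$. Summing over all entries, we find $Mk$
critical values of order $r$ and $2^{m'}j$ of order $1$. All the others have order
$0$. Lemma \ref{Lblow} completes the proof. \fin

\begin{Proposition}\label{jump}
Let $q>4$ and $\omega\in(0,1)$ be rational. There is $f$ such that $\pi_f(t)=\omega$
for $4\le t<q$ and $\pi_f(t)=1$ for $t\ge q$.
\end{Proposition}

\pf Consider first $\omega=K/(K+1)$, where $K$ is a large integer. For the germ of
Lemma \ref{Lcount}, the polar invariant $q$ contributes $Mk(q-1)$ to $\mu(f)$. The
polar invariants $3$ and $4$ together contribute $2^{m+1}+2^{m'}j-2Mk$. So we need
$$2^{m+1}+2^{m'}j=Rk,\qquad\text{where } R=KM(q-1)+2M .$$
Choose $m$ with $K^2\le2^m<2K^2$. Put $k'=\lceil2^{m+1-m'}/R\rceil$, $k=2^{m'}k'$ and
$j=Rk'-2^{m+1-m'}$. These numbers solve the equation. Both $j$ and $k$ are $O(K)$,
while $2^{3m/4}\ge K^{3/2}$, so Lemma \ref{Lcount} applies when $K$ is large.

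In general $\omega=a/b=\prod_{K=aT}^{bT-1}K/(K+1)$ for every positive integer $T$. We
take $T$ large and use Lemma \ref{LTS}. \fin

\noindent\textbf{Proof of Theorem \ref{multiple}.} Let $q_1<\dots<q_r$ be the
inclinations of $\N$. For $2\le i\le r$ let $f_i$ be given by Proposition
\ref{jump}, with $q=q_i$ and $\omega=\pi_\N(q_{i-1})/\pi_\N(q_i)$. Put
$$f=z^{q_1}\oplus f_2\oplus\dots\oplus f_r .$$
By Lemma \ref{LTS}, $\pi_f(t)=0$ for $t<q_1$, and for $t\ge q_1$ the product
telescopes to $\pi_\N(t)$. Hence $\N_J(f)=c_0\N$ for some rational $c_0>0$.

Lemma \ref{Lcount} with $k=0$ and a suitable $j$ gives a germ $f_0$ whose polar
invariants are at most $4$ and whose Milnor number $2^{m'}(2^{m+1-m'}+j)$ is
divisible by the denominator of $c_0$. Then $\N_J(f\oplus f_0)=c_0\,\mu(f_0)\,\N$ is
an integral multiple of $\N$. \fin

\noindent\textbf{Proof of Theorem \ref{limit}.} By convexity, every inclination of
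a limit polygon is a limit of inclinations. So the condition is necessary by
Proposition \ref{gap}.

A polygon whose only inclination is $2$ is a multiple of $\N_J(z^2)$. Assume that
the inclinations of $\N$ lie in $\{3\}\cup[4,+\infty)$. On $[3,+\infty)$ the function
$\pi_\N$ is a product of functions $\chi_q$, one for each inclination $q\ge4$. Here
$\chi_q$ equals a constant $\omega_q\in[0,1)$ on $[3,q)$ and equals $1$ on
$[q,+\infty)$.

Apply Lemma \ref{Lcount} with $(j,k)=(0,1)$ if $q>4$. If $q=4$, apply it with
$(j,k)=(1,0)$ and any third inclination. For large $m$ we obtain germs whose only
polar invariants are $3$ and $q$, and for which $\pi_f(3)<1$ is arbitrarily close
to $1$. The powers of these numbers are dense in $[0,1]$. So Thom--Sebastiani sums
of such germs and of $z^3$ give functions $\pi_f$ which tend to $\pi_\N$ and whose
jumps lie in a fixed finite set. After rescaling, their polygons tend to
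$\N$. \fin

\begin{Example}
The polygon $\Teis41+\Teis51$ is not jacobian. After splitting off squares, a germ
with $\mu^{(n-1)}=2$ is a plane curve of order $3$. If its smallest polar invariant
is $4$, then its three Puiseux roots have mutual contact $4/3$, and this invariant
has multiplicity $2$. By Theorem \ref{multiple}, a multiple of the polygon is
jacobian.
\end{Example}

\begin{Remark}
The dimension in Theorem \ref{multiple} cannot be bounded. By Properties
\ref{props}, an $n$-jacobian polygon with inclinations at most $5$ has height at
most $4^{n-1}$. So the denominators of its inclinations are bounded in terms of
$n$.
\end{Remark}

\begin{Remark}
The integrality of $q_1$ was used only to provide the germ $z^{q_1}$. The conclusion
of Theorem \ref{multiple} therefore holds whenever $q_1\ge4$ is the only polar
invariant of some germ. We do not know which non-integral numbers have this
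property.
\end{Remark}

\noindent\textbf{Conclusion.} The efficient criterion of \cite{GG} is special to
branches. As soon as all isolated singularities of one dimension are admitted,
recognizing their jacobian Newton polygons is at least as hard as
{\sc 3-Partition}. On the other hand, the gaps of Proposition \ref{gap} are the
only closed conditions, invariant under rescaling, which hold for jacobian Newton
polygons in all dimensions.

\end{document}
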